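\documentclass{article}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Minkowski problem for unbounded convex sets\\ without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Minkowski problem for the F-convex sets of Minkowski space, introduced by Fillastre and Veronelli, with no assumption of symmetry or growth. Every Radon measure on $\HH^d$ is the area measure of an F-convex set. The set can be chosen with only space-like support planes if and only if the measure, weighted by the hyperbolic cosine of the distance to a point, is infinite on every half-space of $\HH^d$. For smooth data, this characterizes the Gauss--Kronecker curvature functions of the entire convex space-like hypersurfaces whose Gauss map is a diffeomorphism onto $\HH^d$. For discrete data, it characterizes the facet areas of space-like polyhedra.

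The same proof solves the Euclidean Minkowski problem for complete non-compact convex hypersurfaces with strictly convex spherical image. Both results come from a theorem on the Monge--Amp\`ere equation: on a bounded strictly convex domain, every locally finite measure is the Monge--Amp\`ere measure of a convex function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Area measures and the Minkowski problem}

Let $K$ be a closed convex set in $\R^{d+1}$. Its area measure assigns to a Borel set $\omega\subset\Sp^d$ the $d$-dimensional measure of the set of boundary points having an outer normal in $\omega$. If $\partial K$ is smooth with positive curvature, its density is the inverse of the Gauss--Kronecker curvature. The Minkowski problem asks which measures are obtained in this way. For convex bodies the answer is classical \cite{Sch14}: the measure has to be finite, to have its barycenter at the origin, and not to be carried by a great subsphere.

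If $K$ is unbounded, its normals fill only a convex part of the sphere, and the area measure may be infinite near the boundary of that part. The same happens for space-like convex hypersurfaces of Minkowski space, whose unit normals lie in the hyperbolic space $\HH^d$. In both situations, the existence theorems we are aware of assume either a group invariance or some control of the measure near the boundary. Our aim is to remove these assumptions and to give conditions that are both necessary and sufficient.

\subsection{Content of the paper}

We work in the setting of Fillastre and Veronelli \cite{FV16}. They attach to an F-convex set a support function on $\HH^d$ and Radon measures $S_0,\ldots,S_d$ on $\HH^d$. They show that these measures depend locally, and weakly continuously, on the support function. Prescribing one of them thus becomes an equation between measures, in which no data at infinity are imposed. They study the linear equation for $S_1$, which is the Christoffel problem. We study the nonlinear equation for $S_d$. We solve it on an exhaustion, and we use the freedom at infinity to keep the approximate solutions bounded.

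Section~\ref{sec:back} collects facts about convex sets and convex functions. In Section~\ref{sec:area} the area measure is written as a Monge--Amp\`ere measure, and the smooth and polyhedral cases are discussed. Section~\ref{sec:mink} contains the new argument, which can be summarized as follows.

We fix a sequence of nested convex hypersurfaces exhausting the domain, called levels. On each level we place an obstacle, which depends on the unknown function. It is very high over the places where the function lies below the obstacle of the previous level, and very low over the places where the function stays clear of it. The last obstacle is used as Dirichlet data, and a fixed point theorem gives a solution. Going back from the last level to the first, we show that this solution lies above every obstacle and almost touches it at many points. The first property gives a lower bound and the second one gives an upper bound. At each level the bounds involve only the mass inside the next level, so they pass to the limit.

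Throughout, $d\geq2$, except in Subsection~\ref{sub:d1}.

\subsection{The Lorentzian case}

The definitions are recalled in Sections~\ref{sec:back} and \ref{sec:area}. For $\eta\in\HH^d\subset\R^{d+1}$, the last coordinate $\eta_{d+1}$ is the hyperbolic cosine of the distance from $\eta$ to $(0,\ldots,0,1)$.

\begin{theorem}\label{thm:lor}
Let $\mu$ be a positive Radon measure on $\HH^d$.
\begin{enumerate}
\item There exists an F-convex set $K$ with $S_d(K,\cdot)=\mu$.
\item One can choose $K$ without light-like support planes if and only if
\begin{equation}\label{eq:crit}
\int_P\eta_{d+1}\dd\mu(\eta)=+\infty\qquad\text{for every half-space }P\text{ of }\HH^d .
\end{equation}
\item One can choose $K$ without light-like support planes at infinity if and only if there is no half-space of $\HH^d$ on which $\mu$ is bounded above by the area measure of an F-convex set contained in the future cone of a point. This holds, for instance, if $\mu\geq c\,\eta_{d+1}^d\dd\HH^d$ for some $c>0$.
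\end{enumerate}
\end{theorem}

The first point has no analogue for $S_1$: a Dirac mass is never a first area measure \cite{FV16}. The second point has a smooth and a polyhedral version.

\begin{corollary}\label{cor:lor}
\begin{enumerate}
\item Let $\varphi$ be a smooth positive function on $\HH^d$. There exists a smooth entire convex space-like hypersurface, whose Gauss map is a diffeomorphism onto $\HH^d$ and whose Gauss--Kronecker curvature at the point with normal $\eta$ is $1/\varphi(\eta)$, if and only if $\varphi\dd\HH^d$ satisfies \eqref{eq:crit}.
\item Let $\{\eta^i\}$ be a locally finite subset of $\HH^d$ and let $a_i>0$. There exists an F-convex set whose boundary is a locally finite union of compact facets, with normals $\eta^i$ and areas $a_i$, if and only if $\sum a_i\delta_{\eta^i}$ satisfies \eqref{eq:crit}.
\end{enumerate}
\end{corollary}

Earlier results on this problem are of two kinds. For data invariant under a cocompact group, it was solved by Oliker and Simon \cite{OS83} in the smooth Fuchsian case, by Barbot, B\'eguin and Zeghib \cite{BBZ11} for smooth data and $d=2$, and by Bonsante and Fillastre \cite{BF17} for measures in any dimension. Recent affine and $L_p$ variants are in \cite{Abl26,CT26}. Without a group, one prescribes the behavior at infinity and builds barriers. See Li \cite{Li95} and Guan, Jian and Schoen \cite{GJS06}. For $d=2$, Bonsante and Seppi \cite{BS17} and Bonsante, Seppi and Smillie \cite{BSS19} treat all functions $\varphi$ that lie between two positive constants. In Corollary~\ref{cor:lor}, $\varphi$ may grow and oscillate arbitrarily.

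\subsection{The Euclidean case}

An open set $D\subset\Sp^d$ is called \emph{strictly convex} if it is non-empty and convex, its closure lies in an open hemisphere, and its boundary contains no arc of a great circle. No smoothness of $\partial D$ is required.

\begin{theorem}\label{thm:euc}
Let $D\subset\Sp^d$ be strictly convex and let $\mu$ be a positive Radon measure on $D$.
\begin{enumerate}
\item There exists a closed convex set $K\subset\R^{d+1}$, whose set of outer unit normals lies between $D$ and $\ol D$, and whose area measure is equal to $\mu$ on $D$.
\item One can choose $K$ with set of outer unit normals exactly $D$ if and only if
\begin{equation}\label{eq:crit2}
\mu(U\cap D)=+\infty\qquad\text{for every open set }U\subset\Sp^d\text{ meeting }\partial D .
\end{equation}
\item A smooth positive function $\mathcal K$ on $D$ is the Gauss--Kronecker curvature of a smooth complete convex hypersurface, whose Gauss map is a diffeomorphism onto $D$, if and only if $\mathcal K^{-1}\dd\Sp^d$ satisfies \eqref{eq:crit2}.
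\end{enumerate}
\end{theorem}

The question answered by the third point was studied by Pogorelov \cite{Pog80} and by Chou and Wang \cite{CW95}, who proved existence under growth conditions on $\mathcal K$ at $\partial D$. For measures, Schneider \cite{Sch18,Sch21} solved the problem for finite $\mu$ by convex sets contained in a given cone, and Semenov and Zhao \cite{SZ} treated classes of infinite measures. To our knowledge, no necessary and sufficient condition was known for $d\geq2$, and the first point was not known even when $D$ is a round cap.

Two neighboring problems are not solved here. We do not treat the hemisphere, nor domains with flat pieces in their boundary (see Remark~\ref{rem:flat}). We also do not require $K$ to lie in a translate of its recession cone. This is impossible for many measures (Example~\ref{ex:elem}), and describing the measures for which it is possible is a different problem, raised by Schneider.

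\section{Background on convex sets}\label{sec:back}

\subsection{Notations}

\paragraph{Euclidean space.} The scalar product of $\R^d$ is $\la\cdot,\cdot\ra$, and $B(x,r)$ is the open ball. We write $B=B(0,1)$, and $\omega_d$ is its volume. The letter $\Omega$ denotes a bounded convex open subset of $\R^d$. It is \emph{strictly convex} if $\partial\Omega$ contains no segment.

\paragraph{Minkowski space.} This is $\R^{d+1}=\R^d\times\R$ with the bilinear form $\la(y,t),(y',t')\ra_-=\la y,y'\ra-tt'$. The hyperbolic space $\HH^d$ is the set of future unit time-like vectors. We identify it with $B$ through
\begin{equation}\label{eq:klein}
x\longmapsto\eta=\frac{(x,1)}{\sqrt{1-|x|^2}} .
\end{equation}
Then $\eta_{d+1}=(1-|x|^2)^{-1/2}$ and $\dd\HH^d=(1-|x|^2)^{-(d+1)/2}\dd x$. The half-spaces of $\HH^d$ are the non-trivial intersections of $B$ with half-spaces of $\R^d$.

\paragraph{Convex functions.} A convex function $u:\Omega\to\R$ has an affine minorant, so it is bounded below. Let $\bar u$ be its lower semi-continuous extension to $\ol\Omega$, and let
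\[
u^*(p)=\sup_{x\in\Omega}\big(\la p,x\ra-u(x)\big),\qquad K_u=\{(p,t)\in\R^d\times\R\mid t\geq u^*(p)\}.
\]
The function $u^*$ is finite on $\R^d$. Its subdifferential $\partial u^*(p)$ is the set of minimum points of $\bar u-\la p,\cdot\ra$ on $\ol\Omega$.

\subsection{F-convex sets}\label{sub:F}

An \emph{F-convex set} is an intersection of future sides of space-like hyperplanes which has a support plane orthogonal to each future time-like vector. By \cite[\S2.5, \S2.6]{FV16}, the extended support function $H(\eta)=\sup_{k\in K}\la k,\eta\ra_-$ gives a bijection between F-convex sets and sublinear functions on the open future cone. Put $u(x)=H(x,1)$. As $\la(p,t),(x,1)\ra_-=\la p,x\ra-t$, the F-convex sets are exactly the sets $K_u$, with $u$ a convex function on $B$.

A \emph{light-like support plane at infinity} of $K_u$ is a light-like hyperplane having $K_u$ on its future side, and which cannot be translated to the future with this property. It need not meet $K_u$. There is one orthogonal to $(\xi,1)$, where $|\xi|=1$, exactly when $\bar u(\xi)<+\infty$. Hence there is none if and only if $u\to+\infty$ at $\partial B$. Future cones of points correspond to affine functions, so $K_u$ lies in such a cone if and only if $u$ is bounded.

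\subsection{Steep functions}

We call a convex function $u:\Omega\to\R$ \emph{steep} if, for every $p\in\R^d$, the set of minimum points of $u-\la p,\cdot\ra$ in $\Omega$ is non-empty and compact. For example, $u$ is steep if $u\to+\infty$ at $\partial\Omega$.

\begin{lemma}\label{lem:steep}
The function $u$ is steep if and only if $\partial u^*(p)\subset\Omega$ for all $p$. In particular, for $\Omega=B$, the set $K_u$ has no light-like support plane if and only if $u$ is steep.
\end{lemma}

\begin{proof}
The set $\partial u^*(p)$ is non-empty, compact and convex. Its intersection with $\Omega$ is the set of minimum points in $\Omega$. If $\partial u^*(p)$ meets both $\Omega$ and $\partial\Omega$, it contains a segment joining them, and this intersection is not compact. This gives the first assertion. The support planes of $K_u$ are orthogonal to the vectors $(x,1)$ with $x\in\partial u^*(p)$ for some $p$, and this gives the second one.
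\end{proof}

\subsection{Caps}\label{sub:caps}

In this subsection $\Omega$ is strictly convex. We normalize it by
\begin{equation}\label{eq:norm}
\operatorname{diam}\Omega\leq1,\qquad \ol B(0,a)\subset\Omega\ \text{ for some }a\in(0,1).
\end{equation}
By convexity,
\begin{equation}\label{eq:inner}
\ol B\big(x,(1-r)a\big)\subset\Omega\qquad\text{for }0<r<1\text{ and }x\in r\ol\Omega .
\end{equation}
For each $\xi\in\partial\Omega$ choose an outer unit normal $\nu_\xi$, and define the depth $b_\xi(x)=\la\nu_\xi,\xi-x\ra$. It is non-negative on $\ol\Omega$ and vanishes there only at $\xi$. The set of all pairs formed by a boundary point and an outer unit normal at it is compact. So for each $\eps>0$ we can fix $\kappa(\eps)\in(0,\eps/2]$ such that
\begin{equation}\label{eq:kappa}
b_\xi(x)>\kappa(\eps)\qquad\text{for all }\xi\in\partial\Omega\text{ and }x\in\ol\Omega\text{ with }|x-\xi|\geq\eps/2 .
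\end{equation}
The \emph{cap}
\[
Q(\xi,\eps)=\{x\in\ol\Omega\mid b_\xi(x)\leq\kappa(\eps)\}
\]
is then contained in $B(\xi,\eps/2)$. For a cap $Q$ and $\theta>0$, let $Q^\theta=\{x\mid\ol B(x,\theta)\subset Q\}$.

\begin{lemma}\label{lem:cap}
Let $Q$ be a cap.
\begin{enumerate}
\item[\textbf{(i)}] $Q$ is the convex hull of $Q\cap\partial\Omega$.
\item[\textbf{(ii)}] Suppose that for each $y\in Q\cap\partial\Omega$ the set $Z$ contains a point $z$ with $|z-y|\leq\theta$. Then $Q^\theta$ lies in the closed convex hull of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\geq2$, each point of $Q\cap\Omega$ lies on a chord of $\Omega$ along which the depth is constant. This gives (i).

Let $x\in Q^\theta$ and let $e$ be a unit vector. As $x+\theta e\in Q$, by (i) there is $y\in Q\cap\partial\Omega$ with $\la e,y\ra\geq\la e,x\ra+\theta$. So there is $z\in Z$ with $\la e,z\ra\geq\la e,x\ra$. Hence no hyperplane strictly separates $x$ from $Z$.
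\end{proof}

\subsection{The Monge--Amp\`ere measure}

The Monge--Amp\`ere measure $\MA(u)$ of a convex function assigns to a Borel set $\omega$ the Lebesgue measure of $\partial u(\omega)$. It is a Radon measure, it is unchanged by adding an affine function, and it equals $\det D^2u\dd x$ if $u$ is $C^2$. We use the following standard facts \cite{Fig17,Gut16}. Here $U$ is a bounded convex open set.

\begin{enumerate}
\item[\textbf{(M1)}] If $u_k\to u$ locally uniformly on $U$, then $\MA(u_k)\to\MA(u)$ against continuous functions with compact support.
\item[\textbf{(M2)}] If $u,v\in C(\ol U)$ are convex, $\MA(v)\geq\MA(u)$ in $U$ and $v\leq u$ on $\partial U$, then $v\leq u$ in $U$.
\item[\textbf{(M3)}] If $U$ is strictly convex, $\mu$ is a finite measure on $U$ and $g\in C(\partial U)$, there is a unique convex $u\in C(\ol U)$ with $\MA(u)=\mu$ and $u=g$ on $\partial U$. By (M2), the map $g\mapsto u$ is $1$-Lipschitz for the uniform norms.
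\item[\textbf{(M4)}] If $\operatorname{diam}U\leq1$, $u\in C(\ol U)$ is convex, $\ell$ is affine and $u\geq\ell$ on $\partial U$, then
\[
u\geq\ell-\big(\MA(u)(U)/\omega_d\big)^{1/d}\quad\text{in }U.
\]
Indeed, if $u=\ell-m$ at some point, with $m>0$, then $\partial u(U)\supset B(\nabla\ell,m)$.
\item[\textbf{(M5)}] (Caffarelli \cite{Caf90a,Caf90b}.) Suppose $\MA(u)=f\dd x$, with $f$ between two positive constants. If the set where $u$ agrees with a supporting affine function has more than one point, it has no extreme point in $U$. If $u$ is strictly convex and $f$ is smooth, then $u$ is smooth.
\end{enumerate}

\section{Area measures}\label{sec:area}

\subsection{Definition}

Let $K$ be an F-convex set and $\omega\subset\HH^d$ a Borel set. Consider the points $k+t\eta$, where $0<t\leq\eps$, $\eta\in\omega$, and $k$ is a point of $K$ in the support plane orthogonal to $\eta$. By \cite[Theorem~3.1]{FV16}, they fill a set of volume
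\[
\frac1{d+1}\sum_{i=0}^d\binom{d+1}{i}\eps^{d+1-i}S_i(K,\omega),
\]
where the $S_i(K,\cdot)$ are Radon measures on $\HH^d$. The \emph{area measure} of $K$ is $S_d(K,\cdot)$. If $K$ is of class $C^2_+$, then $S_d(K,\omega)$ is the area, for the induced metric, of the preimage of $\omega$ under the Gauss map.

\subsection{Monge--Amp\`ere characterization}

The following formula is known \cite{BF17}. We derive it in the same way as the formula for $S_1$ is derived in \cite[\S3.5]{FV16}.

\begin{lemma}\label{lem:area}
For every convex function $u$ on $B$, under the identification \eqref{eq:klein},
\[
\MA(u)=\eta_{d+1}\,S_d(K_u,\cdot).
\]
\end{lemma}

\begin{proof}
Suppose first that $K_u$ is $C^2_+$. The point of the graph of $u^*$ with normal $(x,1)$ lies over $p=\nabla u(x)$. The area element there is $\sqrt{1-|x|^2}\dd p=\sqrt{1-|x|^2}\det D^2u\dd x$, as required.

In general, on any compact set, $u$ is a uniform limit of support functions of $C^2_+$ F-convex sets \cite[\S2.14]{FV16}. In the interior of that compact set, the area measures converge weakly. This follows from the Fuchsian extension of \cite[\S3.3]{FV16} and the continuity proved in \cite[\S3.2]{FV16}. The Monge--Amp\`ere measures converge by (M1).
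\end{proof}

\begin{remark}[\textbf{The Euclidean area measure}]\label{rem:euc}
Let $D\subset\Sp^d$ be strictly convex. After a rotation, the map $x\mapsto(x,-1)/\sqrt{1+|x|^2}$ identifies $D$ with a bounded strictly convex domain $\Omega$. For a convex function $u$ on $\Omega$, the outer normals of $K_u$ correspond to the subgradients of $u^*$. So they form a set between $D$ and $\ol D$, which is equal to $D$ exactly when $u$ is steep. Conversely, a closed convex set whose set of normals is $D$ is the intersection of its supporting half-spaces, so it is of the form $K_u$. The area formula for the graph of the Lipschitz function $u^*$ shows that the area measure of $K_u$ on $D$ is $\sqrt{1+|x|^2}\,\MA(u)$.
\end{remark}

\subsection{The smooth case}

\begin{lemma}\label{lem:smooth}
Let $u$ be steep, with $\MA(u)=f\dd x$ and $f$ smooth and positive on $\Omega$. Then $u$ is smooth, $D^2u>0$, and $\nabla u$ is a diffeomorphism from $\Omega$ onto $\R^d$.
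\end{lemma}

\begin{proof}
The set where $u$ agrees with a supporting affine function is compact, so it has an extreme point in $\Omega$. Apply (M5) on a relatively compact convex subdomain containing this set: it is a single point. Hence $u$ is strictly convex, then smooth by (M5), and $D^2u>0$ because $\det D^2u=f>0$. The gradient is injective by strict convexity and surjective by steepness.
\end{proof}

In this case $u^*$ is smooth on $\R^d$, and $\nabla u^*$ is a diffeomorphism onto $\Omega$.

\subsection{The polyhedral case}

\begin{lemma}\label{lem:poly}
Let $u$ be steep, with $\MA(u)=\sum m_i\delta_{x_i}$, where $m_i>0$ and $\{x_i\}$ is locally finite in $\Omega$. Then $\partial K_u$ is a locally finite union of compact facets, which lie over the sets $\partial u(x_i)$.
\end{lemma}

\begin{proof}
Let $C\subset\R^d$ be a closed ball. The set $\partial u^*(C)$ is compact, and it lies in $\Omega$ by Lemma~\ref{lem:steep}. So it contains finitely many of the $x_i$, and the rest of it has zero Monge--Amp\`ere measure. Hence finitely many of the compact sets $\partial u(x_i)$ cover almost all of $C$, and therefore all of $C$, while the others do not meet $C$. On $\partial u(x_i)$, which has volume $m_i>0$, the function $u^*$ is affine with slope $x_i$.
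\end{proof}

\section{The Minkowski problem}\label{sec:mink}

\subsection{Main statement}

\begin{theorem}\label{thm:ma}
Let $\Omega\subset\R^d$ be a bounded strictly convex open set, and let $\mu$ be a positive Radon measure on $\Omega$.
\begin{enumerate}
\item[\textbf{(I)}] There exists a convex function $u:\Omega\to\R$ with $\MA(u)=\mu$.
\item[\textbf{(II)}] One can choose $u$ steep if and only if
\begin{equation}\label{eq:II}
\mu\big(\Omega\cap B(\xi,\eps)\big)=+\infty\qquad\text{for all }\xi\in\partial\Omega\text{ and }\eps>0 .
\end{equation}
\item[\textbf{(III)}] One can choose $u$ tending to $+\infty$ at $\partial\Omega$ if and only if
\begin{equation}\label{eq:III}
\begin{gathered}
\text{there are no }\xi\in\partial\Omega,\ \eps>0\text{ and bounded convex }w:\Omega\to\R\\
\text{such that }\MA(w)\geq\mu\text{ on }\Omega\cap B(\xi,\eps).
\end{gathered}
\end{equation}
\end{enumerate}
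\end{theorem}

Solutions as in (III) have been constructed when the density of $\mu$ has a prescribed rate of growth at the boundary; see \cite{GJ04,ZD18}. The example below shows why (I) does not follow from the solvability of the Dirichlet problem.

\begin{example}[\textbf{The elementary example}]\label{ex:elem}
Let $x_k\in\Omega$ be at distance $\delta_k\to0$ from $\partial\Omega$, and let $\mu$ give the mass $k\delta_k^{-d}$ to $x_k$. If a convex function $w$ has oscillation $h<+\infty$, then $\partial w(x_k)\subset\ol B(0,h/\delta_k)$. So no bounded convex function satisfies $\MA(w)\geq\mu$. Geometrically, no convex set contained in a translate of its recession cone has facets as large as these.
\end{example}

\begin{remark}[\textbf{Related methods}]
Assertion (I) is a nonlinear analogue of the fact that every Radon measure on a domain is the Laplacian of a subharmonic function. The usual proof of that fact corrects the solutions on an exhaustion by harmonic functions, as in the Mittag-Leffler theorem. This is not available here, and a fixed point argument takes its place. A topological argument was used earlier by Chou and Wang \cite{CW96} to control the shape of one sublevel set, in their construction of entire solutions; see also \cite{JW14}.
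\end{remark}

The theorem is invariant under translations and dilations, so from now on we assume \eqref{eq:norm}.

\subsection{Necessary conditions}

\begin{lemma}\label{lem:necII}
If $u$ is steep, then $\MA(u)$ satisfies \eqref{eq:II}.
\end{lemma}

\begin{proof}
Fix $\xi$ and $\eps$, put $\kappa=\kappa(\eps)$, and choose $x_0\in\Omega$ with $b_\xi(x_0)<\kappa/4$. Let $t>0$ and $p\in B(t\nu_\xi,t\kappa/4)$. If $x\in\Omega$ and $|x-\xi|\geq\eps/2$, then by \eqref{eq:kappa} and \eqref{eq:norm},
\[
\la p,x_0-x\ra\geq t\big(b_\xi(x)-b_\xi(x_0)\big)-t\kappa/4\geq t\kappa/2 .
\]
For large $t$ this exceeds $u(x_0)-\inf u$, so $x$ is not a minimum point of $u-\la p,\cdot\ra$. A minimum point exists, so it lies in $B(\xi,\eps)$. Thus $\partial u(\Omega\cap B(\xi,\eps))$ contains balls of arbitrarily large radius.
\end{proof}

\begin{lemma}\label{lem:necIII}
If $\mu\geq\MA(v)$ for a convex function $v$ tending to $+\infty$ at $\partial\Omega$, then $\mu$ satisfies \eqref{eq:III}.
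\end{lemma}

\begin{proof}
Suppose that $w$ is bounded and convex, with $\MA(w)\geq\mu$ on $\Omega\cap B(\xi,\eps)$. Adding constants, we may assume $w\leq0\leq v$. Put $\ell=1-b_\xi/\kappa(\eps)$, and fix $x_0\in\Omega$ with $\ell(x_0)>0$.

Given $t>0$, choose $r<1$ such that $x_0\in r\Omega$ and $v\geq t$ on $r\partial\Omega$. The convex set $U=r\Omega\cap\{\ell>0\}$ is contained in $B(\xi,\eps)$, and $w+t\ell\leq v$ on $\partial U$. By (M2), $w(x_0)+t\ell(x_0)\leq v(x_0)$. This is impossible for large $t$.
\end{proof}

\subsection{Choice of the levels}

The three existence statements are proved together. In case (II) we assume \eqref{eq:II}, and in case (III) we assume \eqref{eq:III}. For $r<1$ put
\[
\alpha(r)=\big(\mu(r\Omega)/\omega_d\big)^{1/d}<+\infty .
\]
We define numbers $\eps_n\in(0,1]$ and $M_n\geq1$ by induction, starting with $\eps_1=M_1=1$. We always write
\[
\kappa_n=\kappa(\eps_n),\qquad r_n=1-\kappa_n/4,\qquad Q_n(\xi)=Q(\xi,\eps_n).
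\]
The \emph{$n$th level} is the hypersurface $r_n\partial\Omega$.

Suppose that $\eps_n$ and $M_n$ are given. We choose $\eps_{n+1}>0$ small enough to satisfy the following conditions.

\begin{enumerate}
\item[\textbf{(P1)}] In all cases, $8\eps_{n+1}\leq(1-r_n)a$.

\item[\textbf{(P2)}] In case (II), we first choose $s_n\in(r_n,1)$ such that
\begin{equation}\label{eq:sn}
\mu\big(s_n\Omega\cap B(\xi,\kappa_n/2)\big)>\omega_d\,(8n/\kappa_n)^d\qquad\text{for all }\xi\in\partial\Omega .
\end{equation}
We then require $16\eps_{n+1}\leq\kappa_n(1-s_n)a$.

\item[\textbf{(P3)}] In case (III), we require that for no $\xi\in\partial\Omega$ is there a convex function $v$ on the interior of $Q_n(\xi)^{4\eps_{n+1}}$ with
\[
\MA(v)=\mu,\qquad v\leq n+1,\qquad v(r_n\xi)\geq-M_n .
\]
\end{enumerate}
Once $\eps_{n+1}$ is chosen, we set
\begin{equation}\label{eq:M}
M_{n+1}=2M_n+2\alpha(r_{n+1})+n+2 .
\end{equation}
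Note that $\eps_{n+1}$ does not depend on $M_{n+1}$.

By (P1), $\eps_{n+1}\leq\eps_n/64$ and $1-r_{n+1}\leq\eps_{n+1}/8<1-r_n$. So $r_n$ increases to $1$. In case (II) we also have $s_n<r_{n+1}$. Moreover $b_\xi(r_n\xi)\leq1-r_n=\kappa_n/4$, so (P1) and \eqref{eq:inner} give
\begin{equation}\label{eq:ball}
\ol B(r_n\xi,8\eps_{n+1})\subset Q_n(\xi).
\end{equation}
In particular, $r_n\xi$ is an interior point of $Q_n(\xi)^{4\eps_{n+1}}$.

\begin{lemma}
These choices are possible.
\end{lemma}

\begin{proof}
For \eqref{eq:sn}, cover $\partial\Omega$ by finitely many balls of radius $\kappa_n/4$ centered on $\partial\Omega$. Every ball $B(\xi,\kappa_n/2)$ contains one of them. By \eqref{eq:II}, the measure of the intersection of each of them with $s\Omega$ tends to $+\infty$ as $s\to1$.

Suppose that (P3) fails along a sequence of values of $\eps_{n+1}$ tending to $0$, with points $\xi_k$ and functions $v_k$. We may assume $\xi_k\to\xi$ and $\nu_{\xi_k}\to\nu$, where $\nu$ is an outer unit normal at $\xi$. Put $b=\la\nu,\xi-\cdot\ra$ and $U=\Omega\cap\{b<\kappa_n\}$. Every compact subset of $U$ lies in the domain of $v_k$ for large $k$. The $v_k$ are uniformly bounded above, and are uniformly bounded below at the points $r_n\xi_k$, which converge to $r_n\xi\in U$. By convexity they are locally uniformly bounded in $U$.

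So a subsequence converges locally uniformly to a convex function $v\leq n+1$ on $U$, and $\MA(v)=\mu$ by (M1). This function is bounded. For $t>2(\sup v-\inf v)$, define
\[
w=\max\big\{v-\sup v+t(1-2b/\kappa_n),\,0\big\}\ \text{ on }U,\qquad w=0\ \text{ on }\Omega\setminus U .
\]
Then $w=0$ where $b\geq\kappa_n/2$, so $w$ is locally convex, hence convex, on $\Omega$. It is bounded, and it differs from $v$ by an affine function where $b<\kappa_n/4$. This contradicts \eqref{eq:III}.
\end{proof}

\subsection{Obstacles}

Fix $N\geq2$, and let $u$ be a continuous function on $r_N\ol\Omega$. For $1\leq n<N$ we define a \emph{floor} $F_{n+1}:\R^d\to\R$ by
\[
F_{n+1}=
\begin{cases}
-M_{n+1}&\text{in case (I)},\\
E_n+\eps_{n+1}&\text{in case (II)},\\
n&\text{in case (III)},
\end{cases}
\]
where
\[
E_n(x)=\max_{|p|\leq n}\Big(\la p,x\ra+\min_{s_n\ol\Omega}\big(u-\la p,\cdot\ra\big)\Big).
\]
The function $E_n$ is $n$-Lipschitz, and $E_n\leq u$ on $s_n\ol\Omega$.

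Let $\chi:\R\to[0,1]$ be equal to $1$ on $(-\infty,0]$, equal to $0$ on $[1,+\infty)$, and affine on $[0,1]$. We define the \emph{obstacles} $g_n=g_n[u]\in C(\partial\Omega)$, for $1\leq n\leq N$, by $g_1=0$ and
\begin{align*}
G_n(\xi)&=\max_{\zeta\in\partial\Omega}\ \chi\Big(\frac{|\xi-\zeta|}{\eps_n}-1\Big)\,\chi\Big(\frac{u(r_n\zeta)-g_n(\zeta)}{\eps_n}\Big),\\
g_{n+1}(\xi)&=\max\Big\{M_{n+1}\big(2G_n(\xi)-1\big),\ \min\big\{F_{n+1}(r_{n+1}\xi),\,M_{n+1}\big\}\Big\}.
\end{align*}
The next lemma is read off from these formulas.

\begin{lemma}\label{lem:obst}
We have $|g_n|\leq M_n$. The function $g_{n+1}$ is Lipschitz with constant $L_{n+1}=n+2M_{n+1}/\eps_n$, and it depends continuously on $u$ for the uniform norms. Moreover, for $\xi\in\partial\Omega$:
\begin{enumerate}
\item[\textbf{(i)}] if $u(r_n\xi)\leq g_n(\xi)$, then $g_{n+1}(\zeta)=M_{n+1}$ whenever $|\zeta-\xi|\leq\eps_n$;
\item[\textbf{(ii)}] if $u(r_n\zeta)\geq g_n(\zeta)+\eps_n$ whenever $|\zeta-\xi|\leq3\eps_n$, then
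\[
g_{n+1}(\zeta)\leq\max\{-M_{n+1},\,F_{n+1}(r_{n+1}\zeta)\}\qquad\text{whenever }|\zeta-\xi|\leq\eps_n .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fix}
There exists a convex function $u^N\in C(r_N\ol\Omega)$ with $\MA(u^N)=\mu$ on $r_N\Omega$ and
\[
u^N(r_N\xi)=g_N[u^N](\xi)\qquad\text{for all }\xi\in\partial\Omega .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $L_N$-Lipschitz functions $g$ on $\partial\Omega$ with $|g|\leq M_N$. It is a compact convex subset of $C(\partial\Omega)$. For $g\in\mathcal G$, let $u_g$ be the solution given by (M3) of $\MA(u_g)=\mu$ on $r_N\Omega$, with $u_g(r_N\xi)=g(\xi)$. By (M3) and Lemma~\ref{lem:obst}, $g\mapsto g_N[u_g]$ is a continuous map from $\mathcal G$ to itself. It has a fixed point by Schauder's theorem.
\end{proof}

\subsection{Descent through the levels}

\begin{proposition}\label{prop:descent}
Let $u=u^N$ and $g_n=g_n[u]$. The following hold for $1\leq n\leq N$.
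\begin{enumerate}
\item[$(A_n)$] $u(r_n\xi)\geq g_n(\xi)$ for all $\xi\in\partial\Omega$.
\item[$(B_n)$] For each $\xi\in\partial\Omega$ there is $\zeta\in\partial\Omega$ with $|\zeta-\xi|\leq3\eps_n$ and $u(r_n\zeta)\leq g_n(\zeta)+\eps_n$.
\end{enumerate}
Moreover, for $n<N$,
\begin{equation}\label{eq:bounds}
-M_n-\alpha(r_n)\leq u\leq M_{n+1}+1\qquad\text{on }r_n\ol\Omega .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fix}, $(A_N)$ and $(B_N)$ hold. We assume $(A_{n+1})$ and $(B_{n+1})$, and we prove $(A_n)$, \eqref{eq:bounds} and $(B_n)$. Fix $\xi\in\partial\Omega$ and write
\[
M=M_{n+1},\quad\eps'=\eps_{n+1},\quad r'=r_{n+1},\quad\kappa=\kappa_n,\quad Q=Q_n(\xi).
\]

\medskip\noindent\emph{Step 1: proof of $(A_n)$.}
Suppose that $u(r_n\xi)<g_n(\xi)$. Consider the affine function $\ell=M(1-2b_\xi/\kappa)$, which is at most $M$ on $\ol\Omega$. Let $\zeta\in\partial\Omega$.

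If $|\zeta-\xi|\leq\eps_n$, then $g_{n+1}(\zeta)=M\geq\ell(r'\zeta)$ by Lemma~\ref{lem:obst}(i). If $|\zeta-\xi|>\eps_n$, then $|r'\zeta-\xi|\geq\eps_n/2$, so \eqref{eq:kappa} gives $\ell(r'\zeta)<-M\leq g_{n+1}(\zeta)$.

By $(A_{n+1})$ we get $u\geq\ell$ on $r'\partial\Omega$. As $b_\xi(r_n\xi)\leq\kappa/4$, (M4) and \eqref{eq:M} give
\[
u(r_n\xi)\geq\frac M2-\alpha(r')>M_n\geq g_n(\xi).
\]
This contradiction proves $(A_n)$. The lower bound in \eqref{eq:bounds} follows from $(A_n)$ and (M4).

\medskip\noindent\emph{Step 2: the upper bound.}
For each $y\in Q\cap\partial\Omega$, $(B_{n+1})$ gives a point $\zeta\in\partial\Omega$ with $|\zeta-y|\leq3\eps'$ and
\begin{equation}\label{eq:contact}
u(r'\zeta)\leq g_{n+1}(\zeta)+\eps' .
\end{equation}
Note that
\[
|\zeta-\xi|\leq\eps_n/2+3\eps'\leq\eps_n,\qquad|r'\zeta-y|\leq3\eps'+(1-r')\leq4\eps' .
\]
Let $Z$ be the set of the points $r'\zeta$ so obtained. By Lemma~\ref{lem:cap}(ii), $Q^{4\eps'}$ lies in the closed convex hull of $Z$, hence in $r'\ol\Omega$, and
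\begin{equation}\label{eq:sup}
u\leq\sup_Zu\qquad\text{on }Q^{4\eps'} .
\end{equation}
By \eqref{eq:ball}, this applies at $r_n\xi$, so $u(r_n\xi)\leq M+1$. As $\xi$ is arbitrary and $u$ is convex, the upper bound in \eqref{eq:bounds} follows.

\medskip\noindent\emph{Step 3: proof of $(B_n)$.}
Suppose that $(B_n)$ fails at $\xi$. Then Lemma~\ref{lem:obst}(ii) and \eqref{eq:contact} give
\begin{equation}\label{eq:low}
u\leq\max\{-M,F_{n+1}\}+\eps'\qquad\text{on }Z .
\end{equation}
On the other hand, by $(A_n)$ and \eqref{eq:sup},
\begin{equation}\label{eq:high}
\sup_Zu\geq u(r_n\xi)\geq-M_n .
\end{equation}

\emph{Case (I).} By \eqref{eq:low}, $u\leq-M+1<-M_n$ on $Z$. This contradicts \eqref{eq:high}.

\emph{Case (III).} By \eqref{eq:low} and \eqref{eq:sup}, $u\leq n+1$ on $Q^{4\eps'}$. Together with \eqref{eq:high}, this contradicts (P3).

\emph{Case (II).} If $E_n\leq-M$ at some point of $Z$, then $E_n\le-M+n$ on $Z$ by \eqref{eq:norm}. So $u\leq-M+n+2<-M_n$ on $Z$, which contradicts \eqref{eq:high}. Therefore $E_n>-M$ on $Z$, and \eqref{eq:low} becomes
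\[
u\leq E_n+2\eps'\qquad\text{on }Z .
\]
We will deduce that $u$ has too little Monge--Amp\`ere mass near $\xi$.

Let $x\in s_n\Omega\cap B(\xi,\kappa/2)$ and $q\in\partial u(x)$, with $q\neq0$. Since $u(x)\geq E_n(x)$, every $z\in Z$ satisfies
\[
\la q,z-x\ra\leq u(z)-u(x)\leq n|z-x|+2\eps' .
\]
Each $y\in Q\cap\partial\Omega$ is within $4\eps'$ of a point of $Z$, so
\[
\la q,y-x\ra\leq n|y-x|+4\eps'(|q|+n)+2\eps' .
\]
By \eqref{eq:inner} and (P2), $4\eps'\leq\frac\kappa4(1-s_n)a\leq\frac\kappa4|y-x|$. As $\kappa\leq1/2$, we obtain
\begin{equation}\label{eq:Lambda}
\la q,y-x\ra\leq\Lambda|y-x|\quad\text{for all }y\in Q\cap\partial\Omega,\qquad\text{where }\Lambda=2n+\frac\kappa4|q| .
\end{equation}

The point $x$ is interior to $Q$, because $b_\xi(x)<\kappa/2$. Let $y_0$ be the point where the ray from $x$ in the direction $q$ leaves $Q$. If $y_0\in\partial\Omega$, then \eqref{eq:Lambda} gives $|q|\leq\Lambda$. Otherwise $b_\xi(y_0)=\kappa$, so $|y_0-x|\geq\kappa/2$. By \eqref{eq:Lambda} and \eqref{eq:norm}, the affine function $\la q,\cdot-x\ra$ is at most $\Lambda$ on $Q\cap\partial\Omega$, hence on $Q$ by Lemma~\ref{lem:cap}(i). So $\frac\kappa2|q|\leq\la q,y_0-x\ra\leq\Lambda$.

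In both cases $\frac\kappa2|q|\leq\Lambda$, that is, $|q|\leq8n/\kappa$. Since $\MA(u)=\mu$ on $s_n\Omega$, it follows that
\[
\mu\big(s_n\Omega\cap B(\xi,\kappa/2)\big)\leq\omega_d\,(8n/\kappa)^d .
\]
This contradicts \eqref{eq:sn}, and $(B_n)$ is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ma}}

The necessity of \eqref{eq:II} and \eqref{eq:III} is given by Lemmas~\ref{lem:necII} and \ref{lem:necIII}.

The bounds \eqref{eq:bounds} do not depend on $N$. So a subsequence of the convex functions $u^N$ converges locally uniformly on $\Omega$ to a convex function $u$. By (M1), $\MA(u)=\mu$. This proves (I).

In case (III), $(A_{n+1})$ gives $u^N\geq\min\{n,M_{n+1}\}=n$ on $r_{n+1}\partial\Omega$, and the same holds for $u$. If $n\geq u(0)$, convexity along the rays from $0$ gives $u\geq n$ outside $r_{n+1}\Omega$. Hence $u\to+\infty$ at $\partial\Omega$.

In case (II), \eqref{eq:bounds} gives $u^N(0)\leq M_2+1$. So the function $E_n$ associated with $u^N$ is at most $M_2+1+n$ on $\ol\Omega$. By \eqref{eq:M}, $F_{n+1}\leq M_{n+1}$ on $\ol\Omega$ for $2\leq n<N$. Then $(A_{n+1})$ gives $u^N\geq E_n+\eps_{n+1}$ on $r_{n+1}\partial\Omega$. Letting $N\to\infty$, we get, for $n\geq2$ and $|p|\leq n$,
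\[
\min_{r_{n+1}\partial\Omega}\big(u-\la p,\cdot\ra\big)\geq\min_{s_n\ol\Omega}\big(u-\la p,\cdot\ra\big)+\eps_{n+1} .
\]
By convexity, $u-\la p,\cdot\ra$ is at least equal to the right-hand side everywhere outside $r_{n+1}\Omega$. So its set of minimum points is a non-empty closed subset of $r_{n+1}\ol\Omega$. As $n$ is arbitrary, $u$ is steep. \qed

\subsection{Proof of Theorem~\ref{thm:lor} and Corollary~\ref{cor:lor}}

By Lemma~\ref{lem:area}, $S_d(K_u,\cdot)=\mu$ if and only if $\MA(u)=\eta_{d+1}\mu$. We apply Theorem~\ref{thm:ma} to the Radon measure $\eta_{d+1}\mu$ on $B$. Each half-space of $\HH^d$ contains a set $B\cap B(\xi,\eps)$ with $|\xi|=1$, and each such set contains a half-space. So \eqref{eq:II} becomes \eqref{eq:crit}, and by Subsection~\ref{sub:F}, \eqref{eq:III} becomes the condition of the third point. The three points follow, using Lemma~\ref{lem:steep} and Subsection~\ref{sub:F}.

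If $\mu\geq c\,\eta_{d+1}^d\dd\HH^d$, then $\eta_{d+1}\mu\geq c(1-|x|^2)^{-(d+1)}\dd x$. The convex function $v=-\log(1-|x|^2)$ satisfies
\[
\det D^2v=2^d\,\frac{1+|x|^2}{(1-|x|^2)^{d+1}} .
\]
So Lemma~\ref{lem:necIII} applies to a small multiple of $v$. This completes the proof of Theorem~\ref{thm:lor}.

In Corollary~\ref{cor:lor}, suppose that \eqref{eq:crit} holds and take a steep solution $u$. The graph of $u^*$ is the required hypersurface by Lemma~\ref{lem:smooth}, or the required polyhedron by Lemma~\ref{lem:poly}. Conversely, up to a symmetry through a point, a hypersurface or a polyhedron as in the statement bounds an F-convex set with the given area measure. All its support planes are space-like, so \eqref{eq:crit} holds. \qed

\subsection{Proof of Theorem~\ref{thm:euc}}

By Remark~\ref{rem:euc}, we have to solve $\MA(u)=(1+|x|^2)^{-1/2}\mu$ on the bounded strictly convex domain $\Omega$. The weight lies between two positive constants, so \eqref{eq:crit2} is equivalent to \eqref{eq:II}. The first two points follow from (I) and (II).

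For the third point, take a steep solution. By Lemma~\ref{lem:smooth}, the graph of $u^*$ is smooth, and its Gauss map is a diffeomorphism onto $D$. It is complete because it is an entire graph, and its curvature is the inverse of the density of its area measure. Conversely, a complete convex hypersurface with spherical image $D$ bounds a closed convex set whose set of normals is $D$, and the second point applies. \qed

\begin{remark}[\textbf{Flat pieces}]\label{rem:flat}
Strict convexity cannot simply be dropped from (II). On the cube $(-1,1)^d$, the convex function $u(x)=(1-\max_i|x_i|)^{-1}$ is steep. Near the center of a facet it depends on one variable only, so $\MA(u)$ vanishes there and \eqref{eq:II} fails. We do not know whether (I) holds on every bounded convex domain, or on $\R^d$.
\end{remark}

\subsection{The $d=1$ case}\label{sub:d1}

On an interval the equation is $u''=\mu$. It is solved by integrating twice, and the solution is unique up to an affine function. This solution is steep exactly when $\mu$ is infinite near both endpoints. It tends to $+\infty$ at both endpoints exactly when the integral of the distance to the boundary with respect to $\mu$ diverges at both of them. So Theorem~\ref{thm:ma} also holds for $d=1$, although Lemma~\ref{lem:cap}(i) does not.

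\end{document}
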